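\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}(\mathbb{D})}
\DeclareMathOperator{\diam}{diam}

\title{\bf\Large Limit discs for compositions of M\"obius transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Composing M\"obius self-maps of the unit disc produces nested discs, which shrink either to a point or to a disc. Jacques and Short characterised the second case for maps drawn from a finite set, and left open the problem of finding the Hausdorff dimension of the set of sequences for which it occurs. We give an explicit three-series test that does not require finiteness. It applies to all compact generating sets and to all continued fractions of Hillam--Thron type, and we show that no test using the same data can apply to all sequences. We then solve the dimension problem for every finite generating set. We also decide when the Hausdorff measure in the critical dimension is positive, and we find the exact threshold in a finer scale of gauge functions.
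\end{abstract}

\section{Introduction}

Let $\M$ be the class of M\"obius transformations that map the unit disc $\D$ onto a proper subset of itself. A \emph{composition sequence} generated by a set $\F\subset\M$ is a sequence $F_n=f_1f_2\dotsb f_n$ with each $f_i$ in $\F$. The closed discs $F_n(\overline{\D})$ decrease to a point or to a closed disc, and $(F_n)$ is accordingly said to be of \emph{limit-point type} or of \emph{limit-disc type}. This dichotomy underlies many convergence theorems for continued fractions; see, for example, \cite{Be2001,HiTh1965,Lo2007}. Our purpose is to decide which sequences are of limit-disc type, and to measure how many of them there are.

Our starting point is the work of Jacques and Short \cite{JaSh2016} on finite sets $\F$. To describe it, we extend their notation to maps for which $f(\D)$ is not tangent to $\D$. Given $f\in\M$, let $z_f$ and $r_f$ be the Euclidean centre and radius of $f(\D)$, and define
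\[
\delta_f=1-|z_f|-r_f,\qquad \beta_f=\frac{z_f}{|z_f|},\qquad \alpha_f=f^{-1}\big((1-\delta_f)\beta_f\big),\qquad \gamma_f=\frac{1}{|f'(\alpha_f)|},
\]
with $\beta_f=1$ if $z_f=0$. Thus $\delta_f$ is the gap between $f(\D)$ and the unit circle, and $\alpha_f$ and $\beta_f$ are points of the unit circle. If $\delta_f=0$, then $f(\alpha_f)=\beta_f$ is the point of tangency. Given a sequence $(f_n)$, we write $r_n$ for $r_{f_n}$, and similarly for the other quantities. We define $\theta_n\in(-\pi,\pi]$ by $\beta_{n+1}=e^{i\theta_n}\alpha_n$, and we put
\[
\Gamma_n=\gamma_1\dotsb\gamma_n,\qquad \Theta_n=\sum_{k=1}^n\frac{\theta_k}{\Gamma_k},
\]
with $\Gamma_0=1$ and $\Theta_0=0$. Theorems~1.1 and~1.2 of \cite{JaSh2016} say that, when $\F$ is finite,
\begin{equation}\label{js}
\text{$(F_n)$ is of limit-disc type}\iff \text{$\delta_n=\theta_n=0$ for all large $n$, and $\textstyle\sum\Gamma_n<+\infty$}.
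\end{equation}

We replace finiteness by a much weaker condition. Call a set $\F\subset\M$ \emph{tame} if there is a constant $\kappa>0$ such that
\begin{equation}\label{tame}
r_f\leq 1-\kappa\quad\text{and}\quad |f(0)-\beta_f|\geq\kappa r_f
\end{equation}
for all $f\in\F$. Every compact subset of $\M$ is tame. So too is the set of all $f\in\M$ with $|f(\infty)|\leq k$, for any $k<1$ (Lemma~\ref{classes}). Sets of this second kind contain the maps of the Hillam--Thron theorem \cite{HiTh1965}, and in particular all the \'Sleszy\'nski--Pringsheim maps $a/(b+z)$, where $a\neq0$ and $|b|\geq 1+|a|$.

\begin{theorem}\label{main}
A composition sequence generated by a tame subset of $\M$ is of limit-disc type if and only if the three series
\[
\sum_{n=0}^\infty\frac{\Gamma_n}{r_{n+1}},\qquad \sum_{n=0}^\infty\frac{\delta_{n+1}}{\Gamma_n},\qquad \sum_{n=0}^\infty\frac{\Gamma_n\Theta_n^2}{r_{n+1}}
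\]
all converge.
\end{theorem}

The first and third series resemble the two series in Hamburger's determinacy criterion for the moment problem, which reappear in the work of Scott and Wall on continued fractions with coefficients in a half-plane; see \cite{ScWa1947,Wa1948}. The form of Theorem~\ref{main} is indebted to those results, although the proof does not use them. Inequalities bearing on the dichotomy in the \'Sleszy\'nski--Pringsheim setting are discussed by Beardon \cite{Be2001}.

Theorem~\ref{main} contains \eqref{js}. Indeed, convergence of the three series forces $\Gamma_n$, $\delta_n$ and $\theta_n=\Gamma_n\Theta_n-\gamma_n\Gamma_{n-1}\Theta_{n-1}$ to tend to $0$ when $\F$ is finite, and $\delta_n$ and $\theta_n$ then take only finitely many values. Conversely, if $\delta_n$ and $\theta_n$ are eventually $0$, then only the first series matters.

For infinite sets, tangency is no longer necessary, and the theorem says how nearly tangent the discs must be. For example, let
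\[
f_n(z)=\frac{\lambda_n}{3-2z},\qquad\text{where } 0<|\lambda_n|\leq1.
\]
Then $(F_n)$ is of limit-disc type if and only if $\sum 2^n(1-\Re\lambda_n)<+\infty$. To see this, note that $\alpha_n=1$, $\beta_n=\lambda_n/|\lambda_n|$, $\delta_n=1-|\lambda_n|$, $\gamma_n=1/(2|\lambda_n|)$ and $r_n=2|\lambda_n|/5$. Either condition implies that $\sum\delta_n<+\infty$, so we may assume that $\Gamma_n$ is comparable to $2^{-n}$ and $r_n$ to $1$. By Young's inequality for convolutions, the third series then converges precisely when $\sum2^n\theta_n^2$ does. Finally, $1-\Re\lambda_n$ is comparable to $\delta_n+\theta_{n-1}^2$. Taking $\lambda_n=1-4^{-n}$, we obtain a sequence of limit-disc type, generated by a compact set, in which no two discs are tangent.

One would like to remove tameness altogether. Our next result shows that tameness places no restriction on the discs themselves, but that without it no test in terms of our data can exist.

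\begin{theorem}\label{sharp}
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=22pt,itemsep=0pt]
\item For any discs $\D\supsetneq D_1\supsetneq D_2\supsetneq\dotsb$, there is a composition sequence generated by a tame set such that $F_n(\D)=D_n$ for all $n$.
\item There are two composition sequences, one of limit-disc type and one of limit-point type, that have the same values of $r_n$, $\delta_n$, $\alpha_n$, $\beta_n$ and $\gamma_n$ for every $n$.
\end{enumerate}
\end{theorem}

The sequences in (ii) satisfy the first inequality of \eqref{tame}, so the second cannot be omitted from Theorem~\ref{main}. Nor can the first, as the maps $f_n(z)=(1-2^{-n})z$ show.

Let us now suppose that $\F$ is finite, with $|\F|\geq2$. As in \cite{JaSh2016}, we give the space $\Omega(\F)$ of sequences in $\F$ the metric in which two sequences that first differ in position $k$ are a distance $|\F|^{-k}$ apart. Let $\Lambda(\F)$ be the set of those sequences whose composition sequences are of limit-disc type. The \emph{tangency graph} $T(\F)$ has vertex set $\F$, and has a directed edge $f\to g$ when $\delta_f=\delta_g=0$ and $\alpha_f=\beta_g$. Jacques and Short found the Hausdorff dimension of $\Lambda(\F)$ when every $\gamma_f$ is less than $1$, and when $T(\F)$ is complete \cite[Theorems~1.3 and~1.4]{JaSh2016}. They stated the general case as an open problem.

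Call a strongly connected component $C$ of $T(\F)$ \emph{contracting} if it contains a cycle around which the product of the numbers $\gamma_f$ is less than $1$. For such a component, let $A_C(s)$ be the matrix indexed by $C$ whose $(f,g)$ entry is $\gamma_g^{-s}$ if $f\to g$, and $0$ otherwise. Let $P_C(s)$ be the logarithm of its spectral radius. We will see that $P_C$ is convex and analytic, and that its minimum on $[0,+\infty)$ is attained at a unique point $s_C$.

\begin{theorem}\label{dim}
If $T(\F)$ has no contracting component, then $\Lambda(\F)$ is empty. Otherwise, the Hausdorff and packing dimensions of $\Lambda(\F)$ both equal
\[
\Delta=\max_C\,\min_{s\geq0}\,\frac{P_C(s)}{\log|\F|},
\]
where the maximum is over the contracting components.
\end{theorem}

The proof carries the argument of \cite{JaSh2016} over from Bernoulli measures to Markov measures, by standard methods of thermodynamic formalism. A closely related minimum of pressure appears in the work of Gr\"oger, Jaerisch and Kesseb\"ohmer \cite{GrJaKe2022}, who find the dimension of the sets on which integer-valued Birkhoff sums over a full shift tend to $\pm\infty$.

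As an example that is covered by neither of the earlier formulas, take
\[
g(z)=\frac1{3+2z},\qquad h(z)=\frac1{z-2},\qquad k(z)=\frac2{3-z}.
\]
The edges are $g\to h$, $h\to g$, $h\to k$, $k\to g$ and $k\to k$, and $(\gamma_g,\gamma_h,\gamma_k)=(\frac12,1,2)$. The spectral radius $x$ satisfies $x^2=2^{-s}x+2^s\geq2\sqrt{x}$, with equality when $s=\frac13$. Hence the dimension is $\log4/\log27$.

Our last theorem goes beyond dimension. Suppose that $\Delta>0$, and call a contracting component \emph{maximal} if it attains the maximum in Theorem~\ref{dim}. For real $c$, let $\mathcal{H}_c$ be the Hausdorff measure with gauge function
\[
h_c(r)=r^\Delta\exp\Big(c\big(\log_{|\F|}(1/r)\big)^{1/3}\Big),
\]
so that $\mathcal{H}_0$ is the usual $\Delta$-dimensional measure. Define
\[
c_C=\tfrac32\big(3\pi^2s_C^2P_C''(s_C)\big)^{1/3}.
\]

\begin{theorem}\label{gauge}
Suppose that $\Delta>0$. Then $\mathcal{H}_c(\Lambda(\F))>0$ if and only if there is a maximal component $C$ such that either $c>c_C$, or else $c=c_C$ and $P_C'(0)\neq0$. In particular, $\Lambda(\F)$ has positive $\Delta$-dimensional Hausdorff measure if and only if $P_C'(0)>0$ for some maximal component $C$.
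\end{theorem}

The exponent $\frac13$ and the form of the constant are familiar from Jaffuel's theorem \cite{Ja2012} on the critical barrier for a branching random walk. We borrow from that subject the idea of confining a random walk to a tube of cube-root width, which rests on small deviation estimates of the kind due to Mogul'skii \cite{Mo1974}. The logarithmic widening of the tube that we use when $c=c_C$ is suggested by work of Roberts \cite{Ro2015} on branching Brownian motion. All the estimates of this kind that we need are proved below.

\section{A three-series test for limit-disc type}

This section contains the proofs of Theorems~\ref{main} and~\ref{sharp}. We first justify the examples of tame sets.

\begin{lemma}\label{classes}
Compact subsets of $\M$ are tame, and so is $\{f\in\M:|f(\infty)|\leq k\}$ for each $k<1$.
\end{lemma}
\begin{proof}
The functions $1-r_f$ and $1-|f(0)|$ are positive and continuous on $\M$, which gives the first assertion.

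Suppose that $x=f(\infty)$ satisfies $|x|\leq k$. As $x\notin f(\overline{\D})$, we have $r_f<|x-z_f|\leq k+1-r_f$, so $r_f\leq(1+k)/2$. The points $f(0)$ and $x$ are inverse with respect to the circle $f(\partial\D)$, so
\[
|f(0)-f(\alpha_f)|=\frac{r_f\,|x-f(\alpha_f)|}{|x-z_f|}\geq\tfrac12r_f(1-k-\delta_f).
\]
Since $|f(0)|\leq1-\delta_f$, the distance $|f(0)-\beta_f|$ is at least $|f(0)-f(\alpha_f)|$ and at least $\delta_f$. Using the first bound if $\delta_f\leq(1-k)/2$, and the second otherwise, we obtain \eqref{tame} with $\kappa=(1-k)/4$.
\end{proof}

Let $\K$ be the right half-plane and let $\E=\overline{\mathbb{C}}\setminus\overline{\D}$. For $\zeta\in\partial\D$, the map $\psi_\zeta(z)=(z-\zeta)/(z+\zeta)$ takes $\E$ onto $\K$ and $\D$ onto $-\K$. In the next lemma we omit the subscript $f$.

\begin{lemma}\label{normal}
Let $f\in\M$, and put $t=\delta/(2-\delta)$ and $a=\gamma/(1+t)^2$. There is a number $b\in\K$ such that
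\begin{equation}\label{nf}
\frac1{\psi_\beta(f(z))+t}=\frac{a}{\psi_\alpha(z)}-b.
\end{equation}
If $f$ satisfies \eqref{tame}, then $\kappa/(4r)\leq\Re b\leq1/r$. If also $\delta\leq\kappa r/2$, then $|b|\leq4/(\kappa r)$ and $\gamma\leq16/(\kappa r)$.
\end{lemma}
\begin{proof}
After rotations, we can assume that $\alpha=\beta=1$. Write $\psi=\psi_1$. The disc $f(\D)$ has the interval $[1-\delta-2r,1-\delta]$ as a diameter, and $\psi(1-\delta)=-t$. Hence $\psi(f(\D))+t$ is the disc with diameter $[-\ell,0]$, where
\[
\frac1\ell=\frac{(2-\delta)(2-\delta-2r)}{4r}.
\]
The left side of \eqref{nf} therefore maps $\D$ onto the half-plane $\Re w<-1/\ell$, and maps $1$ to $\infty$. The function $1/\psi$ maps $\D$ onto $-\K$, and $1$ to $\infty$. So \eqref{nf} holds for some $a>0$ and some $b$ with $\Re b=1/\ell$. Comparing residues at $1$ gives $a=\gamma\psi'(1)/\psi'(1-\delta)=\gamma/(1+t)^2$.

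Under \eqref{tame}, the number $2-\delta-2r=1+|z_f|-r$ lies in $[\kappa,2]$, and the bounds on $\Re b$ follow. If also $\delta\leq\kappa r/2$, then $|f(0)-f(1)|\geq\kappa r/2$. Putting $z=0$ in \eqref{nf}, we find that
\[
|a+b|=\frac{1}{|\psi(f(0))-\psi(f(1))|}=\frac{|f(0)+1|\,|f(1)+1|}{2|f(0)-f(1)|}\leq\frac4{\kappa r}.
\]
Both $a$ and $|b|$ are at most $|a+b|$, and $\gamma\leq4a$.
\end{proof}

Now take any sequence $(f_n)$ in $\M$, and let $t_n$, $a_n$ and $b_n$ be the numbers given by Lemma~\ref{normal}. Note that $\delta_n/2\leq t_n\leq\delta_n$. Choose an integer $N\geq0$ and a point $w_N\in\E$, and define $w_n=f_n^{-1}(w_{n-1})\in\E$ for $n>N$. We follow this orbit using the coordinates
\[
u_n=\psi_{\beta_{n+1}}(w_n),\qquad v_n=\psi_{\alpha_n}(w_n),\qquad p_n=u_{n-1}+t_n,
\]
all of which lie in $\K$. In particular, $t_n\leq|p_n|$ and $|u_{n-1}|\leq|p_n|$. By \eqref{nf} and the definition of $\theta_n$,
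\begin{equation}\label{rec}
v_n=\frac{a_np_n}{1+b_np_n}\qquad\text{and}\qquad\frac{1+v_n}{1-v_n}=e^{i\theta_n}\frac{1+u_n}{1-u_n}.
\end{equation}

The next lemma needs no hypothesis on the maps. It is a version of the standard device of summing hyperbolic distortions along an orbit; compare \cite{BEFRS2022}.

\begin{lemma}\label{orbit}
For $n>N$, let
\[
q_n=\left(1+\frac{t_n}{\Re u_{n-1}}\right)\left(1+\frac{|p_n|^2\Re b_n}{\Re p_n}\right).
\]
Then $(F_n)$ is of limit-disc type if and only if $\prod q_n<+\infty$. Moreover, provided that $v_n\neq1$,
\begin{equation}\label{real}
\frac{\Re u_n}{\Re u_{n-1}}=\gamma_n\cdot\frac{q_n\,|1-u_n^2|}{(1+t_n)^2\,|1+b_np_n|^2\,|1-v_n^2|}.
\end{equation}
\end{lemma}
\begin{proof}
The map $u_{n-1}\mapsto u_n$ is a self-map of $\K$. It is composed of translation by $t_n$, the map $z\mapsto1/z$, translation by $b_n$, and an automorphism of $\K$. Measured in the hyperbolic metric $|dz|/\Re z$, translation by $b$ has derivative $\Re z/(\Re z+\Re b)$ at $z$. Hence $u_{n-1}\mapsto u_n$ has hyperbolic derivative $1/q_n$. That is, $\Re u_n/\Re u_{n-1}=q_n|du_n/du_{n-1}|$, and \eqref{real} follows on differentiating \eqref{rec}.

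Choose an automorphism $g$ of $\D$ with $g(w_N)=\infty$. Let $G_n=gf_{N+1}\dotsb f_n$, and let $R_n$ be the radius of $G_n(\D)$. Then $(F_n)$ is of limit-disc type if and only if $(R_n)$ has a positive limit. The exterior of a disc with centre $z_0$ and radius $R$ has hyperbolic density $2R/(|z-z_0|^2-R^2)$. So the inclusion of $G_{n-1}(\E)$ in $G_n(\E)$ has hyperbolic derivative $R_n/R_{n-1}$ at $\infty$. This inclusion is $G_nf_n^{-1}G_{n-1}^{-1}$, and $G_{n-1}(w_{n-1})=\infty$. Therefore $R_n/R_{n-1}$ is the hyperbolic derivative of $f_n^{-1}\colon\E\to\E$ at $w_{n-1}$, which is $1/q_n$.
\end{proof}

Until the end of the proof of Theorem~\ref{main}, we assume that the maps $f_n$ satisfy \eqref{tame}, and implied constants depend only on $\kappa$. The key to the proof is that the quantity
\[
Z_n=\frac{u_n}{\Gamma_n}+\frac{i}{2}\Theta_n
\]
is almost conserved.

\begin{lemma}\label{step}
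Suppose that $|p_n|\leq\kappa r_n/64$. Then
\begin{equation}\label{small}
b_np_n=O(|p_n|/r_n),\qquad v_n=O(|p_n|/r_n),\qquad \frac{|v_n|^2}{\Gamma_n}=O\left(\frac{|p_n|^2}{r_n\Gamma_{n-1}}\right).
\end{equation}
If also $|\theta_n|\leq\frac12$, then
\begin{equation}\label{drift}
Z_n-Z_{n-1}=O\left(\frac{\delta_n}{\Gamma_{n-1}}+\frac{|p_n|^2}{r_n\Gamma_{n-1}}+\frac{\theta_n^2}{\Gamma_n}\right).
\end{equation}
\end{lemma}
\begin{proof}
We have $\delta_n\leq2|p_n|\leq\kappa r_n/2$, so Lemma~\ref{normal} gives $|b_n|\leq4/(\kappa r_n)$ and $\gamma_n\leq16/(\kappa r_n)$. Hence $|b_np_n|\leq\frac1{16}$ and $|v_n|\leq2\gamma_n|p_n|\leq\frac12$, and \eqref{small} follows. Also,
\[
v_n=\frac{\gamma_np_n}{(1+t_n)^2(1+b_np_n)}=\gamma_nu_{n-1}+\gamma_nt_n+O\big(\gamma_n|p_n|^2/r_n\big).
\]
With $\tau=\tan(\theta_n/2)$, the second equation of \eqref{rec} gives
\[
u_n=\frac{v_n-i\tau}{1-i\tau v_n}=v_n-\frac i2\theta_n+O\big(|v_n|^2+\theta_n^2\big).
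\]
Combining these two equations and dividing by $\Gamma_n$, we obtain \eqref{drift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $(F_n)$ is of limit-disc type. Take $N=0$ and $w_0=\infty$. By Lemmas~\ref{normal} and~\ref{orbit},
\begin{equation}\label{two}
\sum\frac{t_n}{\Re u_{n-1}}<+\infty\qquad\text{and}\qquad\sum\frac{|p_n|^2}{r_n\Re p_n}<+\infty.
\end{equation}
In particular, $\sum|p_n|/r_n<+\infty$. Hence \eqref{small} holds for large $n$, and the sequences $(t_n)$, $(u_n)$, $(v_n)$ and $(b_np_n)$ are absolutely summable. It follows from \eqref{real} that $\Re u_n/\Gamma_n$ has a positive finite limit. The ratio $\Re p_n/\Re u_{n-1}$ tends to $1$, so \eqref{two} becomes
\begin{equation}\label{twob}
\sum\frac{\delta_n}{\Gamma_{n-1}}<+\infty\qquad\text{and}\qquad\sum\frac{|p_n|^2}{r_n\Gamma_{n-1}}<+\infty.
\end{equation}
Thus the second series of the theorem converges.

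By \eqref{rec}, we have $\theta_n=O(|u_n|+|v_n|)$ for large $n$. So $\theta_n\to0$, and $\sum\theta_n^2/\Gamma_n<+\infty$ by \eqref{small}, \eqref{twob} and the inequality $|u_n|\leq|p_{n+1}|$. Now \eqref{drift} shows that $(Z_n)$ is bounded. As $|u_n|/\Gamma_n$ is bounded away from $0$, there is a constant $B$ such that
\[
1+|\Theta_n|\leq B|u_n|/\Gamma_n\leq B|p_{n+1}|/\Gamma_n
\]
for all $n$. Hence $\Gamma_n(1+\Theta_n^2)/r_{n+1}\leq B^2|p_{n+1}|^2/(r_{n+1}\Gamma_n)$, and the first and third series converge by \eqref{twob}.

Conversely, suppose that $\sum\varepsilon_n<+\infty$, where
\[
\varepsilon_n=\frac{\delta_n}{\Gamma_{n-1}}+\frac{\Gamma_{n-1}(1+\Theta_{n-1}^2)}{r_n}.
\]
Then $\delta_n/r_n\leq\varepsilon_n^2\to0$, so $\gamma_n=O(1/r_n)$ for large $n$, by Lemma~\ref{normal}. For such $n$,
\[
\frac{\theta_n^2}{\Gamma_n}=\Gamma_n(\Theta_n-\Theta_{n-1})^2\leq2\Gamma_n\Theta_n^2+2\gamma_n\Gamma_{n-1}\Theta_{n-1}^2=O(\varepsilon_n+\varepsilon_{n+1}).
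\]
Since $\Gamma_n\to0$, we also have $\theta_n\to0$.

Let $N$ be large, and choose $w_N\in\E$ so that $u_N=\Gamma_N(1-i\Theta_N/2)$. Then $Z_N=1$. We claim that $|Z_n-1|\leq\frac12$ for all $n\geq N$. Suppose that $n>N$ and $|Z_{n-1}-1|\leq\frac12$. Then
\begin{equation}\label{ind}
\Re p_n\geq\Re u_{n-1}\geq\tfrac12\Gamma_{n-1}\qquad\text{and}\qquad|p_n|=O\big(\Gamma_{n-1}(1+|\Theta_{n-1}|)\big).
\end{equation}
Hence both $|p_n|/r_n$ and $|p_n|^2/(r_n\Gamma_{n-1})$ are $O(\varepsilon_n)$. As $N$ is large, Lemma~\ref{step} applies, and it gives $Z_n-Z_{n-1}=O(\varepsilon_n+\varepsilon_{n+1})$. The implied constants depend only on $\kappa$, so the claim follows by induction, provided that $\sum_{n>N}\varepsilon_n$ is small enough.

Therefore \eqref{ind} holds for all $n>N$. Since $\Re b_n\leq1/r_n$, we deduce that $q_n=1+O(\varepsilon_n)$, and $(F_n)$ is of limit-disc type by Lemma~\ref{orbit}.
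\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For (i), let $1-\kappa$ be the radius of $D_1$, and let $F_0$ be the identity. Suppose that $F_{n-1}(\D)=D_{n-1}$, and that $U=F_{n-1}^{-1}(D_n)$ has radius $r\leq1-\kappa$. All maps $f$ from $\D$ onto $U$ have the same point $\beta_f=\beta$. The closure of $V=F_{n-1}^{-1}(D_{n+1})$ meets $\partial U$ at most once, so we can choose $\zeta\in\partial U\setminus\overline V$ with $|\zeta-\beta|>r$. If $f(\D)=U$ and $f(0)\to\zeta$, then the radius of $f^{-1}(V)$ tends to $0$. Hence there is a map $f_n$ from $\D$ onto $U$ such that $|f_n(0)-\beta|\geq r$ and such that $f_n^{-1}(V)=F_n^{-1}(D_{n+1})$ has radius at most $1-\kappa$. This completes the inductive construction.

For (ii), define $f_n$ by \eqref{nf}, with $\alpha=-1$, $\beta=1$, $t=0$, $a=2^n(2^{n-1}+1)$ and $b=1+iy_n$, where $y_n$ is real. Whatever $y_n$ is, $f_n(\D)$ is the disc with diameter $[0,1]$, and $\alpha_n=-1$ and $\gamma_n=2^n(2^{n-1}+1)$. Take $N=0$ and $w_0=\infty$. Here $u_n=1/v_n$, so, with $v_0=1$,
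\[
v_n=\frac{\gamma_n}{v_{n-1}+1+iy_n}\qquad\text{and}\qquad q_n=1+\frac1{\Re v_{n-1}}.
\]
If $y_n=0$ for all $n$, then $v_n=2^n$, and $\prod q_n$ converges. If instead each $y_n$ in turn is chosen so large that $|v_n|\leq1$, then $\prod q_n$ diverges. Now apply Lemma~\ref{orbit}.
\end{proof}

\section{Hausdorff dimension for an arbitrary tangency graph}

Our aim here is Theorem~\ref{dim}. From now on $\F$ is finite. Let $\xi_f=-\log\gamma_f$. For a word $w=(f_1,\dots,f_n)$, let $X(w)=\xi_{f_1}+\dots+\xi_{f_n}$, and let $[w]$ be the cylinder of sequences that begin with $w$. It has diameter $|\F|^{-n-1}$. For an infinite sequence we write $X_n=X(f_1,\dots,f_n)=-\log\Gamma_n$. Every subset of $\Omega(\F)$ with more than one point lies in a cylinder of the same diameter, so it is enough to consider covers by cylinders.

For a strongly connected component $C$ of $T(\F)$, let $\Lambda_C$ be the set of infinite paths in $C$ for which $\sum e^{-X_n}<+\infty$. An infinite path in $T(\F)$ eventually stays in one component. So \eqref{js} gives
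\begin{equation}\label{union}
\Lambda(\F)=\bigcup_C\bigcup_w w\Lambda_C,
\end{equation}
where $w$ ranges over all finite words. The set $w\Lambda_C$, obtained by prefixing $w$, is a similar copy of $\Lambda_C$. Any finite path can be decomposed into cycles and a path without repeated vertices. Hence, if $C$ is not contracting, then $X_n$ is bounded above on paths in $C$, and $\Lambda_C$ is empty.

Fix a contracting component $C$, and write $A=A_C$ and $P=P_C$. For real $s$, the Perron--Frobenius theorem says that $e^{P(s)}$ is a simple eigenvalue of the irreducible matrix $A(s)$, with a positive eigenvector $v_s$, which we normalise to have sum $1$. As the eigenvalue is simple, $P(s)$ and $v_s$ extend holomorphically to a neighbourhood of the real axis. The numbers
\[
p_s(f,g)=e^{s\xi_g-P(s)}\frac{v_s(g)}{v_s(f)},\qquad f\to g,
\]
are the transition probabilities of an irreducible Markov chain on $C$. Let $\mathbb{P}_s^f$ be the law of $(f_1,f_2,\dotsc)$ when the chain starts at $f_0=f$, and let $\mu_s$ be the average of these laws over $f\in C$. For paths $w$ in $C$ with $n$ vertices, we have
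\begin{equation}\label{gibbs}
\mu_s[w]\asymp e^{sX(w)-nP(s)},
\end{equation}
where $\asymp$ means that the ratio lies between positive constants independent of $w$. The same estimate holds for $\mathbb{P}_s^f[w]$ if $w$ can follow $f$.

\begin{lemma}\label{chain}
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=24pt,itemsep=0pt]
\item Under each law $\mathbb{P}_s^f$, the sequence $X_n-nP'(s)$ differs by a bounded amount from a martingale with bounded increments.
\item The function $P$ is convex, and if $P'(s)=0$ then $P''(s)>0$.
\item The minimum of $P$ on $[0,+\infty)$ is attained at a unique point $s_C$. We have $s_CP'(s_C)=0$, and $P'(s)>0$ for $s>s_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi_s(f)=\frac{d}{ds}\log v_s(f)$ and $\eta(f,g)=\xi_g-P'(s)+\chi_s(g)-\chi_s(f)$. Differentiating the identity $\sum_gp_s(f,g)=1$ gives $\sum_gp_s(f,g)\eta(f,g)=0$. Thus $X_n-nP'(s)+\chi_s(f_n)$ is a martingale, which proves (i).

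Differentiate again, and average over $f$ using the stationary distribution $m$ of the chain. The terms involving the derivative of $\chi_s$ cancel, and we are left with
\[
P''(s)=\sum_{f\to g}m(f)p_s(f,g)\eta(f,g)^2\geq0.
\]
If $P'(s)=P''(s)=0$, then $\eta$ vanishes on every edge, so the sum of $\xi$ around every cycle is $0$. This is impossible, as $C$ is contracting, so (ii) holds.

Finally, suppose that $\xi$ has sum $x>0$ around a cycle of length $k$. For $s\geq0$, some diagonal entry of $A(s)^k$ is at least $e^{sx}$, so $P(s)\geq sx/k$. Hence $P(s)\to+\infty$ as $s\to+\infty$, and (iii) follows from (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
Both dimensions are countably stable, so by \eqref{union} it suffices to show that both dimensions of $\Lambda_C$ equal $P(s_C)/\log|\F|$.

The set $\Lambda_C$ is contained in the union over $M\in\mathbb{N}$ of the sets $Y_M$ of paths in $C$ with $X_n\geq-M$ for all $n$. By \eqref{gibbs} with $s=s_C\geq0$, each cylinder of length $n$ that meets $Y_M$ has measure at least a constant multiple of $e^{-nP(s_C)}$. There are therefore $O(e^{nP(s_C)})$ such cylinders. So the upper box dimension of $Y_M$, and hence the packing dimension of $\Lambda_C$, is at most $P(s_C)/\log|\F|$.

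Now let $s>s_C$. By Lemma~\ref{chain} and the strong law for martingales, $X_n/n\to P'(s)>0$ almost everywhere for $\mu_s$. Thus $\mu_s(\Lambda_C)=1$. By \eqref{gibbs}, almost everywhere we have
\[
\lim_{n\to\infty}\frac{\log\mu_s[f_1,\dots,f_n]}{\log\diam[f_1,\dots,f_n]}=\frac{P(s)-sP'(s)}{\log|\F|}.
\]
By the mass distribution principle, this number is a lower bound for the Hausdorff dimension of $\Lambda_C$. It tends to $P(s_C)/\log|\F|$ as $s$ decreases to $s_C$, because $s_CP'(s_C)=0$.
\end{proof}

\section{Hausdorff measure in the critical dimension}

It remains to prove Theorem~\ref{gauge}. Components that are not maximal contribute sets of dimension less than $\Delta$ to \eqref{union}, and similarities preserve $\mathcal{H}_c$-null sets. We may therefore fix a maximal component $C$ and ask when $\mathcal{H}_c(\Lambda_C)>0$. Write $s=s_C$, $\mu=\mu_s$ and $\mathbb{P}^f=\mathbb{P}^f_s$. For paths $w$ in $C$ with $n$ vertices,
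\begin{equation}\label{cost}
h_c(\diam[w])\asymp e^{-nP(s)+cn^{1/3}}\asymp\mu[w]\,e^{cn^{1/3}-sX(w)}.
\end{equation}

In the three lemmas that follow we assume that $P'(s)=0$. We put $\sigma^2=P''(s)$, which is positive by Lemma~\ref{chain}, and $K=\pi^2\sigma^2/2$. If $s>0$, then
\begin{equation}\label{min}
\min_{\ell>0}\left(s\ell+\frac{3K}{\ell^2}\right)=\tfrac32s\ell_0=c_C,\qquad\text{where }\ell_0=(6K/s)^{1/3}.
\end{equation}
The first lemma estimates the probability that $X_n$ stays in a strip.

\begin{lemma}\label{strip}
There is a constant $J\geq1$ with the following property. Let $L$ be sufficiently large, let $f\in C$, $n\geq1$ and $x\in[0,L]$, and define
\[
Q=\mathbb{P}^f\big(0\leq x+X_k\leq L\text{ for }k=1,\dots,n\big).
\]
Then $\log Q\leq-Kn/L^2+O(n/L^3+\log L)$. If $4J\leq x\leq L-4J$, then also $\log Q\geq-Kn/L^2-O(n/L^3+\log L)$. The implied constants depend only on $C$.
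\end{lemma}
\begin{proof}
Near $0$ we can write $P(s+\omega)-P(s)=\frac12\sigma^2\phi(\omega)^2$, where $\phi(\omega)=\omega+O(\omega^2)$ is holomorphic. Given a large number $H$, choose a small $t>0$ such that $\omega=\phi^{-1}(it)$ has imaginary part $\pi/H$. Then $t=\pi/H+O(H^{-2})$ and $\Re\omega=O(H^{-2})$. Also $P(s+\omega)=P(s)-\lambda$, where $\lambda=\sigma^2t^2/2=K/H^2+O(H^{-3})$ is real. For real $y$ and $g\in C$, define
\[
\Phi(y,g)=\Im\left(e^{\omega y}\,\frac{v_{s+\omega}(g)}{v_s(g)}\right).
\]
The eigenvector equation for $A(s+\omega)$ shows that $e^{\lambda k}\Phi(y+X_k,f_k)$ is a martingale under $\mathbb{P}^f$.

Since $v_{s+\omega}(g)/v_s(g)=1+O(1/H)$, we can write, for $|y|\leq2H$,
\[
\Phi(y,g)=\rho(y,g)\sin\frac{\pi(y+y_g)}{H},\qquad\text{where }\tfrac12\leq\rho(y,g)\leq2\text{ and }|y_g|\leq J.
\]
Here $J\geq1$ is independent of $H$, and we take it large enough that $|\xi_g|\leq J$ for all $g$. Notice that $\Phi(y,g)\geq1/H$ whenever $J\leq y+y_g\leq H-J$.

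For the upper bound, take $H=L+6J$ and $y=x+3J$, and stop the martingale when $x+X_k$ first leaves $[0,L]$. Up to and including that time we have $\Phi(y+X_k,f_k)\geq1/H$. Optional stopping gives $2\geq\Phi(y,f)\geq e^{\lambda n}Q/H$.

For the lower bound, take $H=L-4J$ and $y=x-2J$, so that $\Phi(y,f)\geq1/H$. Stop the martingale when $y+X_k+y_{f_k}$ first leaves $(0,H)$. This quantity has increments of size at most $3J$, so $\Phi\leq0$ at the stopping time. Before that time, $x+X_k$ lies in $[0,L]$. Optional stopping gives $1/H\leq2e^{\lambda n}Q$.
\end{proof}

\begin{lemma}\label{null}
If $s>0$ and $c<c_C$, then $\mathcal{H}_c(\Lambda_C)=0$.
\end{lemma}
\begin{proof}
Fix $\ell>0$ and $M\in\mathbb{N}$. Let $W_n$ be the set of paths $w$ in $C$ with $n$ vertices along which $-M\leq X_k\leq M+\ell k^{1/3}$ for all $k\leq n$. Between the times $j^6$ and $(j+1)^6$, such a path stays in a strip of width $2M+\ell(j+1)^2$. By Lemma~\ref{strip}, the conditional probability of doing so is at most $\exp(-6Kj/\ell^2+O(\log j))$, for large $j$. The Markov property now gives
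\begin{equation}\label{tube}
\sum_{w\in W_n}\mu[w]\leq\exp\big(-3Kn^{1/3}/\ell^2+O(n^{1/6}\log n)\big).
\end{equation}

On $\Lambda_C$ we have $X_n\to+\infty$, so $u=\limsup X_n/n^{1/3}$ lies in $[0,+\infty]$. Suppose that $\ell'<\ell$ and $s\ell'+3K/\ell^2>c$. Each point of $\Lambda_C$ with $\ell'<u<\ell$ lies, for some $M$, in infinitely many cylinders $[w]$ such that $w\in W_n$ and $X(w)\geq\ell'n^{1/3}$. By \eqref{cost} and \eqref{tube}, the sum of $h_c(\diam[w])$ over all these cylinders is at most
\[
\sum_{n}\exp\big((c-s\ell'-3K/\ell^2)n^{1/3}+O(n^{1/6}\log n)\big)<+\infty.
\]
Hence the part of $\Lambda_C$ on which $\ell'<u<\ell$ is $\mathcal{H}_c$-null. Likewise, if $s\ell'>c$, then \eqref{cost} alone shows that the part on which $u>\ell'$ is null.

Every point of $[0,+\infty]$ has a neighbourhood of one of these two kinds. For points of $(0,+\infty)$ this follows from \eqref{min}, and for $0$ we can take $\ell$ small and $\ell'=-\ell$. By compactness, finitely many null sets cover $\Lambda_C$.
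\end{proof}

\begin{lemma}\label{positive}
If $s>0$ and $c=c_C$, or if $s=0$ and $c>0$, then $\mathcal{H}_c(\Lambda_C)>0$.
\end{lemma}
\begin{proof}
If $s>0$, let $L_j=\ell_0j^2\big(1+1/(6\log j)\big)$. If $s=0$, let $L_j=\ell j^2$, where $3K/\ell^2<c$. In both cases $L_{j+1}-L_j\to+\infty$. As $C$ is strongly connected and contracting, we can fix, for each vertex, a finite path leading on from that vertex along which $X$ increases by at least $4J+1$. We call these paths \emph{lifts}.

Let $j_0$ be large, and put $m_j=j-j_0-4J$. Starting from any vertex $f_0$, with $X_0=0$, we build a random infinite path in stages $j=j_0,j_0+1,\dotsc$. In stage $j$ we run the Markov chain for $6j^5$ steps, conditioned on the event that $X$ stays in $[m_j,m_j+L_j]$, and we then append the lift from the vertex reached. By induction, stage $j$ begins with
\[
m_j+4J\leq X\leq m_j+L_j-4J.
\]
Indeed, a lift raises $X$ by a bounded amount that is at least $4J+1$, and $L_{j+1}-L_j$ is large. So Lemma~\ref{strip} shows that the event on which we condition in stage $j$ has probability at least $\exp(-6Kj^5/L_j^2-O(\log j))$.

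Let $\nu$ be the law of this path. Each time $n$ in stage $j$ satisfies
\[
n=j^6+O(j^5)\qquad\text{and}\qquad j-O(1)\leq X_n\leq L_j+O(j).
\]
Thus $X_n\geq n^{1/6}-O(1)$, and $\nu(\Lambda_C)=1$. Suppose that $w$ has $n$ vertices, ends in stage $j$, and satisfies $\nu[w]>0$. We apply \eqref{gibbs} to each of the random sections of $w$, losing a bounded factor for each section and each lift. This gives
\begin{equation}\label{nu}
\log\nu[w]\leq-nP(s)+sL_j+\sum_{i=j_0}^j\frac{6Ki^5}{L_i^2}+O(j\log j).
\end{equation}

If $s=0$, then the sum in \eqref{nu} is $3Kj^2/\ell^2+O(j)$. If $s>0$, then $6K/\ell_0^2=s\ell_0$, and the sum is
\[
s\ell_0\sum_{i=j_0}^ji\left(1-\frac1{3\log i}+\frac1{12\log^2i}+O\Big(\frac1{\log^3i}\Big)\right)
=s\ell_0j^2\left(\frac12-\frac1{6\log j}-\frac{1+o(1)}{24\log^2j}\right).
\]
Here we have used the expansion
\[
\sum_{i=j_0}^j\frac{i}{\log i}=\frac{j^2}{2\log j}+(1+o(1))\frac{j^2}{4\log^2j}.
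\]
Adding $sL_j$ to the sum gives $c_Cj^2-(s\ell_0/24+o(1))j^2/\log^2j$.

Since $n^{1/3}=j^2+O(j)$, in both cases \eqref{nu} implies that $\log\nu[w]\leq-nP(s)+cn^{1/3}+O(1)$. That is, $\nu[w]=O(h_c(\diam[w]))$. The mass distribution principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauge}]
Suppose first that $P'(0)<0$. Then $s>0$, $P'(s)=0$ and $c_C>0$. As $\mathcal{H}_c$ increases with $c$, Lemmas~\ref{null} and~\ref{positive} show that $\mathcal{H}_c(\Lambda_C)>0$ if and only if $c\geq c_C$.

Now suppose that $P'(0)\geq0$, so that $s=0$ and $c_C=0$. By \eqref{cost}, the restriction of $\mathcal{H}_0$ to the set of infinite paths in $C$ is comparable to the probability measure $\mu$. In particular, $\mathcal{H}_c(\Lambda_C)=0$ when $c<0$.

If $P'(0)>0$, then $X_n/n\to P'(0)$ almost surely, so $\mu(\Lambda_C)=1$. Hence $\mathcal{H}_c(\Lambda_C)>0$ if and only if $c\geq0$.

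If $P'(0)=0$, then $X_n$ differs by a bounded amount from a martingale with bounded increments. Almost surely, such a martingale either converges to a finite limit or is unbounded both above and below \cite[Theorem~4.3.1]{Du2019}. Since $X_n\to+\infty$ on $\Lambda_C$, we have $\mu(\Lambda_C)=0$, and so $\mathcal{H}_0(\Lambda_C)=0$. By Lemma~\ref{positive}, $\mathcal{H}_c(\Lambda_C)>0$ if and only if $c>0$.

These three cases together give the first assertion of the theorem, and the second is the case $c=0$.
\end{proof}

\end{document}
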